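# On the homology and connectivity of the moduli of tropical unramified $p$-covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta_{g,p}$ be the moduli space of unramified $\mathbb Z/p$-covers of tropical curves of genus $g\ge2$. For every prime $p\ge5$ we show that its reduced rational homology is nonzero exactly in degrees $2g-2,\dots,3g-4$, and that each of these Betti numbers has order $p^g$. For every prime the top Betti number is $g^{(1+o(1))g}$. We also remove the hypothesis $p>2$ from the contractibility theorem of El Maazouz, Helminck, Röhrle, Souza and Yun, and strengthen their simple connectivity theorem to $2$-connectivity for $g\ge3$.

## 1. Introduction

Chan, Galatius and Payne [CGP21] identified the top-weight cohomology of the moduli space of curves $\mathcal M_g$ with the reduced rational homology of the tropical moduli space $\Delta_g$. For the space $\mathcal M_{g,\mathbb Z/p}$ of connected étale $\mathbb Z/p$-covers, the corresponding tropical space is the symmetric $\Delta$-complex $\Delta_{g,p}$ of El Maazouz, Helminck, Röhrle, Souza and Yun [EHRSY]. It has dimension $3g-4$.

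That paper proves three theorems. First, nested loci $\Delta^{w}_{g,p}\subseteq\Delta^{lw}_{g,p}\subseteq\Delta^{br}_{g,p}\subseteq\Delta^{scon}_{g,p}\subseteq\Delta^{par}_{g,p}$ are contractible, the last two under the hypothesis $p>2$. Second, $\Delta_{g,p}$ is simply connected. Third, $\Delta_{2,p}$ is contractible for $p\le 3$, and for $p\ge5$ it is a wedge of $\frac{(p-1)(p-5)}6+\frac{(p-3)^2}4$ spheres of dimension $2$, up to homotopy.

In this article we determine, in every genus and for the same primes $p\ge5$, all degrees in which $\Delta_{g,p}$ has rational homology. We also strengthen the first two theorems.

### 1.1. Results

Write $b_k(g,p)=\dim\widetilde H_k(\Delta_{g,p};\mathbb Q)$. Our main result is the following.

**Theorem A.** *Let $g\ge2$ and let $p\ge5$ be prime. Then*
$$\widetilde H_k(\Delta_{g,p};\mathbb Q)\neq0\quad\Longleftrightarrow\quad 2g-2\le k\le 3g-4 .$$
*More precisely,*
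$$b_{2g-2}(g,p)\ge\frac1{(g-1)!}\Big(\frac{p-3}2\Big)^g\quad\text{and}\quad b_k(g,p)\ge\frac18\Big(\frac{p-1}2\Big)^g\ \text{ for }2g-1\le k\le3g-4 .$$
*For fixed $g$, each of these Betti numbers has exact order $p^g$ as $p\to\infty$.*

Near the top degree we find the growth in $g$, for all primes.

**Theorem B.** *Let $p$ be prime. Put $c=1$ if $p\ge5$ and $c=36$ otherwise. For every $\varepsilon>0$ there is an $h_0$ such that*
$$b_{3g-4-s}(g,p)\ge h^{(1-\varepsilon)h}\qquad\text{whenever } s\ge0\text{ and }h=g-cs\ge h_0 .$$
*For fixed $p$ and $0\le s=o(g)$ we have $b_{3g-4-s}(g,p)=g^{(1+o(1))g}$.*

Both theorems are proved in Section 3. The key idea is to join dilated polygons to free polygons along a bipartite graph. Contracting a joining edge erases the gain of a free polygon, so suitable differences of gains give cycles. We detect these cycles by chain maps that lower the genus.

In Section 4 we settle the case left open in [EHRSY, Theorem A].

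**Theorem C.** *The loci $\Delta^{scon}_{g,p}$ and $\Delta^{par}_{g,p}$ are contractible for all $g\ge2$ and all primes $p$, including $p=2$.*

There we also answer a question of [EHRSY] on parallel bridges in the negative. Section 5 improves [EHRSY, Theorem B].

**Theorem D.** *The space $\Delta_{g,p}$ is $2$-connected for all $g\ge3$ and all primes $p$. If $p$ is odd and $g=2^\ell+1$ with $\ell\ge1$, then $\pi_3(\Delta_{g,p})$ surjects onto $(\mathbb Z/2)^{(p-1)/2}$.*

For $p=2,3$ we do not determine the full set of degrees with nonzero rational homology. We also do not know whether Theorem D is optimal for $p=2$.

### 1.2. Applications

The boundary complex of the admissible covers compactification of $\mathcal M_{g,\mathbb Z/p}$ is the quotient of the curve complex by the stabilizer of a nonzero mod $p$ cohomology class. This follows from [HV10]; see [Gly, Sections 3 and 8]. Proposition 2.2 below identifies that quotient with $\Delta_{g,p}$, so [CGP21, Theorem 5.8] gives
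$$\operatorname{Gr}^W_{6g-6}H^i(\mathcal M_{g,\mathbb Z/p};\mathbb Q)\cong\widetilde H_{6g-7-i}(\Delta_{g,p};\mathbb Q).$$

**Corollary 1.1.** *For $p\ge5$, the top-weight cohomology of $\mathcal M_{g,\mathbb Z/p}$ is nonzero exactly in degrees $3g-3,\dots,4g-5$. For every fixed prime $p$, its dimension in degree $3g-3$ is $g^{(1+o(1))g}$.*

By transfer, the nonvanishing passes to all finite étale covers. These include the moduli space of curves with full level $n$ structure whenever $n$ has a prime factor $p\ge5$.

### 1.3. Related work

The vanishing below degree $2g-2$ comes from a theorem of Boggi, for which we cite Putman's account [Put26]. Our contribution is the nonvanishing. The comparison of $\Delta_{g,p}$ with the boundary complex is [EHRSY, Conjecture 1.1], where a proof by Souza is announced. We include what we need of it and claim no priority.

Transfer from $\Delta_g$ gives $b_{2g-1}(g,p)>0$ for $g=3$, $g=5$ and $g\ge7$ by [CGP21]. Borinsky's Euler characteristic asymptotics [Bor24] give superexponentially large total homology, but do not locate it in a particular degree. Fullarton and Putman [FP20] proved nonvanishing in degree $4g-5$ for full level structures.

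Our polygon cycles resemble the Morita cycles and their assembly from genus one pieces [CHKV16]. The pruning maps are dual to the operation of attaching a hair to a graph in all ways; compare [Wil15]. Lemma 4.2 adapts an argument for Kontsevich's graph operad [LV14, SW11] to integer coefficients. Section 5 uses the skeletal filtration of [ACP22].

## 2. The moduli space of tropical $p$-covers

In this section we describe $p$-covers by data on the target graph and compare $\Delta_{g,p}$ with the curve complex.

### 2.1. Covers as decorated graphs

A $p$-cover $\pi$ in the sense of [EHRSY, Section 2] amounts to a connected stable weighted graph $\Gamma$ of genus $g$ with the following *decoration*.

1. A *flow*: a function $\varphi$ from half-edges to $\mathbb F_p$ which sums to zero on each edge and at each vertex.
2. A set of *dilated* vertices. It contains every vertex meeting an edge of nonzero flow, and its other members have positive weight. The remaining vertices are *free*, and $\Gamma^{\rm free}$ is the subgraph induced on them.
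3. A *gain* $\gamma\in H^1(\Gamma^{\rm free};\mathbb F_p)$.

The weight condition in (2) is the local Riemann–Hurwitz condition, and $\gamma$ classifies the torsor over the undilated part. We exclude the *trivial* decoration, in which all vertices are free and $\gamma=0$. A cover is *free* if all its vertices are.

When an edge $e$ is contracted, its image is dilated exactly if $e$ has a dilated end or is a loop of nonzero gain. The new flow and gain are the induced ones.

The reduced rational homology of $\Delta_{g,p}$ is computed by the cellular complex $C_*(g)$ of [CGP21, Section 3]. The space $C_k(g)$ is spanned by covers with $k+1$ edges and an orientation $e_0\wedge\dots\wedge e_k$, modulo isomorphism. The boundary $\partial$ is the alternating sum of the edge contractions.

### 2.2. The equivariant bridge locus

A bridge is *equivariant* if the decoration is trivial on one of its sides. The subcomplex $\Delta^{br}_{g,p}$ consists of the covers with an equivariant bridge and their contractions. It is contractible for all $p$ by [EHRSY, Theorem A and Section 3.2].

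The *cut components* at a vertex $v$ are the closures of the components of the space $\Gamma\setminus\{v\}$. We call $v$ a *cut vertex* if there are at least two.

**Lemma 2.1.**

(a) *In a cover outside $\Delta^{br}_{g,p}$, every vertex of positive weight is dilated, has weight $1$, and meets no edge of nonzero flow. Every loop has nonzero flow or nonzero gain.*

(b) *A free cover with all weights zero lies in $\Delta^{br}_{g,p}$ if and only if $\gamma$ vanishes on some cut component.*

*Proof.* If (a) fails, we can split off along a new bridge either a free leaf of weight $1$ or a free vertex with a loop of gain zero. If this violates stability, an equivariant bridge was already present. The same argument applies to a cut component on which $\gamma$ vanishes.

Conversely, a cover in $\Delta^{br}_{g,p}$ has an equivariant bridge or arises by contracting one. If all weights are zero, the trivial side contains a cut component. ∎

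### 2.3. The moduli space as a quotient of the curve complex

Let $S$ be a closed oriented surface of genus $g$, with curve complex $\mathcal C_g$ and mapping class group $\mathrm{Mod}_g$.

**Proposition 2.2.** *If $H\le\mathrm{Mod}_g$ is the stabilizer of a nonzero class in $H^1(S;\mathbb F_p)$, then $\Delta_{g,p}\cong\mathcal C_g/H$.*

*Proof.* Consider a multicurve with dual graph $\Gamma$, curves $c_e$ and cut-open pieces $S_v$. With coefficients in $\mathbb F_p$ there is an exact sequence
$$0\to H^1(\Gamma)\to H^1(S)\to\bigoplus_vH^1(S_v)\to\bigoplus_eH^1(c_e).$$
A nonzero $\theta\in H^1(S)$ decorates $\Gamma$ as follows. The flow records the values of $\theta$ on the oriented boundary curves of the pieces. A vertex $v$ is dilated if $\theta|_{S_v}\ne0$. On the union of the free pieces, $\theta$ comes from a unique $\gamma\in H^1(\Gamma^{\rm free})$. Forgetting a curve corresponds to contracting an edge.

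Every decoration arises. Indeed, choose classes on the pieces with the given boundary values, nonzero exactly at the dilated vertices. Glue them, and correct the gain using the surjection $H^1(\Gamma)\to H^1(\Gamma^{\rm free})$.

The group $\mathrm{Mod}_g$ is transitive on nonzero classes and realizes every isomorphism of dual graphs. So it remains to show that two classes $\theta,\theta'$ with the same decoration are related by a homeomorphism fixing the multicurve pointwise.

Write $\lambda^*$ for the Poincaré dual of a simple closed curve $\lambda$. The Dehn twist $T_\lambda$ adds $\theta(\lambda)\lambda^*$ to $\theta$. If $\beta$ is a boundary curve of $S_v$ and $\lambda'$ is its band sum with a suitably oriented $\lambda\subset S_v$, then $T_{\lambda'}T_\lambda^{-1}T_\beta^{-1}$ acts by
$$\theta\longmapsto\theta+\theta(\beta)\lambda^*+\theta(\lambda)\beta^*.\tag{1}$$

Let $v$ be dilated. If $\theta(\beta)\neq0$ for some boundary curve $\beta$, the moves (1) achieve $\theta|_{S_v}=\theta'|_{S_v}$, because the $\lambda^*$ span the classes on $S_v$ with zero boundary values. Otherwise this is achieved by transitivity of the symplectic group on nonzero vectors. Neither step changes the decoration or the restrictions to other pieces.

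After doing this for all dilated $v$, the difference $\theta'-\theta$ lies in $H^1(\Gamma)$ and vanishes on $\Gamma^{\rm free}$. It is therefore a combination of classes $\beta^*$ with $\beta$ bounding a dilated piece. We can add any multiple of such a class, using $T_\beta$ if $\theta(\beta)\neq0$, and otherwise (1) with $\theta(\lambda)\ne0$. ∎

Boggi's theorem [Put26] states that $\widetilde H_k(\mathcal C_g/H;\mathbb Q)=0$ for $k\le2g-3$ and every subgroup $H$ of finite index. Hence
$$b_k(g,p)=0\quad\text{unless}\quad2g-2\le k\le3g-4.\tag{2}$$
Moreover, by transfer, $\Delta_{g,p}\to\Delta_g=\mathcal C_g/\mathrm{Mod}_g$ is surjective on rational homology.

## 3. Rational homology in every degree

In this section we prove Theorems A and B. We first construct cycles, and then chain maps that detect them.

### 3.1. Polygon cycles

Let $I$ be an ordered set of size $n\ge1$, let $\sigma$ be an $n$-cycle on $I$, and let $a\in\mathbb F_p$. Let $[\sigma,a]$ be the polygon with vertex set $I$, an edge $e_x$ from each $x$ to $\sigma(x)$, and *label* $a$. We orient it by $\bigwedge_{x\in I}e_x$. Reversing the polygon negates its label and renames its edges by an $n$-cycle. We therefore let $P_I$ be the rational span of these symbols modulo
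$$[\sigma^{-1},-a]=(-1)^{n-1}[\sigma,a].\tag{3}$$
For $f\colon\mathbb F_p\to\mathbb Q$ put $t_I(f)=\sum_{\sigma,a}f(a)[\sigma,a]\in P_I$. This vanishes exactly when $f(a)+(-1)^{n-1}f(-a)=0$ for all $a$. We write $\delta_a$ for the indicator function of $a$.

**Definition 3.1.** A *pattern* is a connected bipartite graph $\Lambda$ with black and white vertices, together with two data at each vertex $u$: a partition $I_u$ of the edges at $u$ into nonempty *blocks*, and a function $f_u\colon\mathbb F_p\to\mathbb Q$. We require:

- (P1) $f_u(0)=0$ if $u$ is black or $|I_u|=1$;
- (P2) $\sum_af_u(a)=0$ if $u$ is white or $|I_u|=1$.

Replace each vertex $u$ by a polygon $[\sigma_u,a_u]$ on $I_u$, and attach each edge of $\Lambda$ at its block. Black polygons are dilated, with flow $a_u\ne0$. White polygons are free, with total gain $a_u$. The edges of $\Lambda$ have flow zero, and all weights are zero. The result is a cover of genus $|E(\Lambda)|+1$.

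After ordering the edges and vertices of $\Lambda$, we obtain by multilinearity a chain
$$z(\Lambda)=\Big(\bigwedge_{e\in E(\Lambda)}e\Big)\otimes\bigotimes_ut_{I_u}(f_u)$$
of degree $|E(\Lambda)|+\sum_u|I_u|-1$.

**Lemma 3.2.** *The chain $z(\Lambda)$ is a cycle.*

*Proof.* There are three kinds of edges to contract.

Contracting an edge of $\Lambda$ with white end $u$ dilates a vertex of the polygon of $u$. The free part of that polygon becomes a path or is empty, so the result does not depend on $a_u$. These terms cancel by (P2).

Suppose $|I_u|=1$. By (P1) only labels $a_u\ne0$ occur. Contracting the loop gives a dilated vertex of weight $1$, independently of $a_u$. These terms cancel by (P2).

Suppose $|I_u|\ge2$. Pair the edge $e_x$ of $[\sigma,a]$ with the edge $e_y$ of $[\sigma',a]$, where $y=\sigma(x)$ and $\sigma'$ is $\sigma$ with $x$ and $y$ exchanged. The two contractions give the same labeled polygon. The edge leaving the merged vertex is named $e_y$ in the first and $e_x$ in the second, and all other names agree. So the two terms have opposite signs. ∎

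If all blocks are singletons, then $z(\Lambda)$ has top degree, where there are no boundaries. Automorphisms of $\Lambda$ always preserve colors.

**Lemma 3.3.** *Suppose all blocks are singletons. The covers built on $\Lambda$ span a subspace of the coinvariants*
$$\Big(\det E(\Lambda)\otimes\bigotimes_uP_{I_u}\Big)_{\operatorname{Aut}\Lambda},$$
*namely the summand in which black labels are nonzero. Non-isomorphic graphs $\Lambda$ give independent subspaces of $C_{3g-4}(g)$. If $f_u$ depends only on the color of $u$, all $t_{I_u}(f_u)$ are nonzero, and all automorphisms of $\Lambda$ are even on edges, then $z(\Lambda)\ne0$.*

*Proof.* The black polygons are the components of the support of the flow, and the white polygons are the components of $\Gamma^{\rm free}$. So the cover determines $\Lambda$. Isomorphisms inducing the identity of $\Lambda$ give exactly the relations (3). This proves the first two assertions.

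A permutation of $I$ multiplies $t_I(f)$ by its sign. The polygon edges are indexed by the half-edges of $\Lambda$, which form two copies of $E(\Lambda)$. So in the last assertion an automorphism multiplies the tensor defining $z(\Lambda)$ by the cube of its sign on $E(\Lambda)$. The tensor is thus invariant and survives in the coinvariants. ∎

### 3.2. Pruning

A *tail* $B$ is a connected decorated trivalent graph with all weights zero and one unpaired half-edge, its *stem*. We assume that its automorphisms are even on edges, and fix an orientation $\omega_B$. Let $h$ be its genus.

For $g\ge2$ define $R_B\colon C_*(g+h)\to C_*(g)$ as follows. Sum over the bridges $b$ of a cover together with a side isomorphic to $B$. Write the orientation as $\omega'\wedge b\wedge\omega_B$, and keep the other side with orientation $\omega'$. The term is zero if that side is unstable or trivially decorated.

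**Lemma 3.4.** *We have $R_B\partial=\partial R_B$.*

*Proof.* The image of a contracted edge is never a trivalent vertex of weight zero. So occurrences of $B$ in $\pi/e$ correspond to occurrences of $B$ in $\pi$ whose other side $\pi'$ contains $e$. Fix an occurrence in $\pi$.

Contraction preserves both triviality and nontriviality of a decoration. If $\pi'$ is trivial, the occurrence therefore contributes to neither side. If $\pi'$ is nontrivial and stable, it contributes $\partial\pi'$ to both.

Otherwise $\pi'$ has a single unstable vertex. It has weight zero and two edges, which are distinct because $g\ge2$. The occurrence contributes nothing to $\partial R_B$. In $R_B\partial$ only the contractions of these two edges survive. They give the same cover with opposite orientations. ∎

### 3.3. Proof of Theorem A

The vanishing statement is (2).

**Upper bound.** A connected trivalent graph of genus $g$ is obtained by pairing the leaves of a trivalent tree with $2g$ leaves. So there are at most $4^{2g}(2g)^g$ of them. Every stable graph is one of their at most $2^{3g}$ contractions each, and has at most $2^{2g}$ possible sets of dilated vertices. The flow and the gain live on disjoint subgraphs, so together they have at most $p^g$ values. Hence, for every prime,
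$$b_k(g,p)\le(2^{10}gp)^g.\tag{4}$$

It remains to prove the lower bounds. Put $m=(p-1)/2\ge2$ and $r=m-1$. We use two kinds of pattern vertices, of either color.

- A *loop vertex* with label $a\in\{1,\dots,r\}$ has one block and $f=\delta_a-\delta_m$.
- A *bead* with label $a\in\{1,\dots,m\}$ has two edges, two blocks, and $f=\frac12(\delta_a-\delta_{-a})$. Here $t_I(f)=[\sigma,a]$.

Both satisfy (P1) and (P2). For each kind, the vectors $t_I(f)$ for different labels are linearly independent. A tree with $g$ vertices, of which $j$ are beads and the rest are loop vertices, gives a cycle of genus $g$ and degree $2g-2+j$.

A *lollipop* is a tail consisting of one vertex and one black or white loop, with label in $\{1,\dots,r\}$. A lollipop and its bridge have two edges in total, so the order in which lollipops are pruned causes no signs.

Let $D(a,b)$ be the genus $2$ dumbbell with a black loop labeled $a$ and a white loop labeled $b$. It is top-dimensional and has no odd automorphism. By Lemma 3.4, pruning down to genus $2$ and taking the coefficient of $D(a,b)$ defines a functional on homology.

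**Degree $2g-2$.** Take a star of loop vertices, with a white center labeled $b$ and $g-1$ black leaves. Prune black lollipops labeled $a_2,\dots,a_{g-1}$ and take the coefficient of $D(a_1,b')$, where all labels are at most $r$. The result is nonzero exactly when $b'=b$ and $\{a_1,\dots,a_{g-1}\}$ is the multiset of leaf labels. Thus
$$b_{2g-2}(g,p)\ge r\binom{r+g-2}{g-1}\ge\frac{r^g}{(g-1)!}.$$

**Degrees $2g-2+j$ with $1\le j\le g-3$.** Put $s=g-2-j\ge1$. A *word* is a sequence $w=(w_1,\dots,w_s)$ of lollipop types in which $w_1$ is black and consecutive letters of the same color are equal. There are $rm^{s-1}$ words.

Let $n_1,n_2,\dots$ be the lengths of the maximal constant runs of $w$. Build a tree $T_w$ of loop vertices as follows. Its root is white and has $n_1$ children of the type of the first run. One of these has $n_2$ children of the type of the second run, and so on. Give the root a label $b$. Attach to the root also a path of $j$ beads ending in a loop vertex, with alternating colors.

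The labels on this path determine a tail $B$, made of $j$ two-gons and a loop. There are $rm^j$ such tails, and they are pairwise non-isomorphic. Their automorphisms fix every edge, because $a\ne-a$ for each bead label $a$. Write $z(B,b,w)$ for the resulting cycle.

Let $\Phi_{B',b',w'}$ be the functional that applies $R_{B'}R_{w'_2}\cdots R_{w'_s}$ and takes the coefficient of $D(w'_1,b')$. We evaluate it on $z(B,b,w)$. The loop at the end of the bead path cannot be pruned, since that would leave an unstable vertex. The root is never a lollipop. Another vertex of $T_w$ becomes a lollipop exactly when all its children are gone. Terms containing a loop labeled $m$ contribute nothing.

So the value is zero unless $(B',b')=(B,b)$. In that case it is, up to sign, the number of orderings of the non-root vertices of $T_w$ that put parents before children and spell $w'$. This number is positive for $w'=w$.

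Suppose such an ordering exists, and that the first $i-1$ run lengths of $w'$ and $w$ agree. By induction these runs exhaust the first $i-1$ levels of $T_w$. The next run has one color, so it can only use level $i$, and its length is at most $n_i$. Hence either $w'=w$, or the run lengths of $w'$ are lexicographically smaller than those of $w$.

The pairing is therefore triangular with nonzero diagonal. Since $r\ge m/2$,
$$b_{2g-2+j}(g,p)\ge rm^j\cdot r\cdot rm^{s-1}=r^3m^{g-3}\ge m^g/8.$$

**Degree $3g-4$ with $g\ge3$.** Take a path of $g-2$ beads with a loop vertex at each end. It has $r^2m^{g-2}\ge m^g/4$ labelings. If $g$ is even, the colored path has no nontrivial automorphism, and the cycles are independent by Lemma 3.3.

If $g$ is odd, there are two colorings, and each has a reflection. By Lemma 3.3, each coloring gives an independent cycle for every mirror pair of non-palindromic labelings. So it suffices to find $m^g/8$ non-palindromic labelings.

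For $m\ge3$ there are $r(r-1)m^{g-2}\ge\frac29m^g$ labelings with different end labels. For $m=2$ and $g\ge5$ there are $2^{g-3}$ whose first and last beads differ. In the remaining case $(g,p)=(3,5)$ we need one class. It exists by transfer, since $\Delta_3\simeq S^5$ [ACP22, Theorem 1.2]. ∎

### 3.4. Proof of Theorem B

Let $\nu(E)$ be the number of isomorphism classes of connected bridgeless bipartite graphs with $E$ edges, all valences odd and at least $3$, and no nontrivial automorphism.

**Lemma 3.5.** *We have $\nu(E)\ge E^{(1-o(1))E}$.*

*Proof.* Fix an odd $d\ge5$, let $E$ be large, and let $\epsilon\in\{0,1\}$ be the parity of $E$. Choose an odd $t=E/\log E+O(d)$ such that
$$M=\frac{E-3(n+1)-2t}{d},\qquad\text{where } n=2t+\epsilon,$$
is an integer. This is possible because the numerator is $E-3\epsilon-3-8t$ and $d$ is odd.

Take $\mathbb Z/n$ as the set of white vertices. We specify the black vertices by their neighborhoods:

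1. the $n$ triples $\{i,i+1,i+2\}$ and the triple $\{0,3,7\}$;
2. any $M$ distinct $d$-subsets not containing $0$;
3. two $t$-subsets whose symmetric difference is the set $Z$ of white vertices having even valence after steps 1 and 2.

We have $|Z|\equiv n+E-2t\equiv0\pmod2$. So the sets in step 3 exist: halve $Z$, and add the same $t-|Z|/2$ points outside $Z$ to both halves. They are distinct because $0\in Z$. The graph is connected and bridgeless, has $E$ edges, and has odd valences at least $3$.

An isomorphism between two such graphs preserves the triples. The pairs lying in two triples are exactly the consecutive pairs, so it acts dihedrally on $\mathbb Z/n$. It preserves $\{0,3,7\}$, whose three gaps are distinct. It therefore fixes all white vertices, and it matches black vertices with equal neighborhoods.

Thus the graphs have no nontrivial automorphisms, and different choices in step 2 give non-isomorphic graphs. The number of choices is at least
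$$\Big(\tbinom{n-1}{d}\big/M\Big)^M=E^{(1-1/d-o(1))E}.$$
Since $d$ is arbitrary, the lemma follows. ∎

Make each graph $\Lambda$ counted by $\nu$ into a pattern with singleton blocks, taking $f=\delta_1$ at black vertices and $f=\delta_1-\delta_0$ at white vertices. Since all valences are odd, Lemma 3.3 shows that the cycles $z(\Lambda)$ are independent for every prime $p$.

To reach lower degrees we use a rooted bipartite graph $K$ with $c-1$ edges and a stem at the root. If $p\ge5$, let $K$ be a single loop vertex labeled $1$.

If $p\le3$, the white vertices of $K$ are the seven points of the Fano plane. The black vertices are the seven lines, the whole plane, one pair of points, and the complement of that pair. Edges are given by incidence, and the root is the pair. This graph is bridgeless and has $35$ edges. Counting the stem, all valences are odd and at least $3$. We use singleton blocks and the same functions $f$ as for $\Lambda$.

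Automorphisms of this graph that fix the root act through $\mathrm{GL}_3(\mathbb F_2)$. The edges form the $21$ flags and two copies of the point set. As $\mathrm{GL}_3(\mathbb F_2)$ is perfect, these automorphisms are even on edges.

In both cases the proof of Lemma 3.3 shows that the polygon construction turns $K$ into a nonzero combination of tails. The same holds with the colors exchanged.

Now let $\Lambda$ be counted by $\nu(h-1)$. Take copies $K_1,\dots,K_s$ of $K$ whose roots are alternately black and white, starting with black. Attach the stem of $K_1$ to an existing block of a white vertex of $\Lambda$. Attach the stem of $K_{i+1}$ to the block containing the stem of $K_i$. The resulting pattern $\Lambda_s$ gives a cycle of genus $g=h+cs$. Its covers have $s$ four-valent vertices and are otherwise trivalent, so its degree is $3g-4-s$.

Choose a tail $B_i$ with nonzero coefficient in the combination given by $K_i$. The only bridges in the covers of $z(\Lambda_s)$ are the $s$ stems. The only side of a stem without a four-valent vertex is the one built on $K_s$. Hence $R_{B_s}z(\Lambda_s)$ is a nonzero multiple of $z(\Lambda_{s-1})$.

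Iterating, the chain map $R_{B_1}\cdots R_{B_s}$ sends each $z(\Lambda_s)$ to a nonzero multiple of $z(\Lambda)$. Therefore
$$b_{3g-4-s}(g,p)\ge\nu(h-1).$$
Lemma 3.5 and (4) finish the proof. ∎

## 4. Contractible loci for $p=2$

In this section $p=2$. An edge of a free cover is *spiral* if its indicator function represents $\gamma$. Contracting other edges, as long as the cover stays free, does not affect this property. The locus $\Delta^{scon}_{g,2}$ consists of $\Delta^{br}_{g,2}$, the covers with a spiral edge, and their contractions [EHRSY, Section 3.3].

For $p=2$ a spiral edge may be uncontracted at a cut vertex in several ways, so the retraction argument of [CGP22, EHRSY] does not apply. We compute cohomology instead.

Call a space *null* if its compactly supported integral cohomology vanishes. All spaces below are locally closed unions of cones in finite generalized cone complexes. We use three facts.

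- If two of $X$, a closed subset $Y$, and $X\setminus Y$ are null, so is the third.
- A product with a null factor is null. The spaces $\mathbb R_{\ge0}$ and $\mathbb R_{>0}^k/S_k\cong\mathbb R_{>0}\times\mathbb R_{\ge0}^{k-1}$, for $k\ge2$, are null.
- A quotient of a null space by a finite group of automorphisms is null. This is Floyd's theorem that a finite group quotient of a finite acyclic complex is acyclic [Bre72, Chapter III], applied to the one-point compactification.

The main step is the following lemma.

**Lemma 4.1.** *Let $U$ be the space of metric covers, of arbitrary volume, whose type lies in $\Delta^{scon}_{g,2}\setminus\Delta^{br}_{g,2}$. Then $U$ is null.*

A *network* is a connected graph $N$ with two distinct ordered *terminals*, subject to two conditions. All other vertices have valence at least $3$. The graph $N+e$, obtained by joining the terminals with a new edge, has no cut vertex.

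The *factors* of $N$ are the closures of the components of the space $N$ minus its terminals. Each factor is a network, and $N$ is *prime* if it has only one. Let $\mathcal N_h$ be the space of metric networks with first Betti number $h$, topologized by edge contraction. Let $\mathcal P_h\subseteq\mathcal N_h$ be the open subset of prime networks. The only network with $h=0$ is a single edge.

**Lemma 4.2.** *The space $\mathcal P_h$ is null for $h\ge1$.*

*Proof.* If the first terminal is univalent, its edge ends at a non-terminal, because $h\ge1$. Contracting this edge gives a network whose first terminal has valence at least $2$. Conversely, such an edge can be added to any network of the latter kind. Its length splits off a factor $\mathbb R_{\ge0}$ from $\mathcal N_h$, so $\mathcal N_h$ is null.

Filter $\mathcal N_h\setminus\mathcal P_h$ by the number $k\ge2$ of factors, which cannot decrease under contraction. The strata are quotients of products $\mathcal P_{h_1}\times\dots\times\mathcal P_{h_k}$, with all $h_i<h$, by permutations of factors with equal $h_i$. If some $h_i\ge1$, the stratum is null by induction. Otherwise it is $\mathbb R_{>0}^k/S_k$. So $\mathcal N_h\setminus\mathcal P_h$ is null, and hence so is $\mathcal P_h$. ∎

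*Proof of Lemma 4.1.* By Lemma 2.1, a cover with a spiral edge $e$ lies in $U$ exactly if it has zero weights and no cut vertex. It then has the form $N+e$ for a network $N$.

Let $\overline N$ be the result of contracting $e$. Its only possible cut vertex is the image of $e$. The cut components there are the factors of $N$ with their terminals identified, and $\gamma$ is nonzero on each. So $\overline N$ lies in $U$. Every cover in $U$ has the form $N+e$ or $\overline N$.

Two spiral edges form an edge cut, because the sum of their indicator functions is a coboundary. In $U$ they are therefore disjoint, since a common end would be a cut vertex. For $\pi$ in $U$, contracting the spiral edges one at a time gives a cover $\pi_0$ in $U$. A cut vertex of $\pi_0$ must be the image of whichever edge is contracted last. So $\pi_0$ has no cut vertex if $\pi$ has two or more spiral edges.

It follows that the locus $U'$ where $\pi_0$ has a cut vertex consists of the covers $N+e$ and $\overline N$ with $N$ not prime. For such $N$, the edge $e$ is indeed the only spiral edge, because no single edge of $N$ separates the terminals. The locus $U'$ is closed in $U$.

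Stratify $U'$ by the number $k\ge2$ of factors and by the presence of $e$. Each stratum is a finite quotient of $\prod\mathcal P_{h_i}$ or of $\mathbb R_{>0}\times\prod\mathcal P_{h_i}$. The group permutes factors and exchanges terminals, independently in each factor for $\overline N$ and simultaneously for $N+e$. If some $h_i\ge1$, the stratum is null by Lemma 4.2. Otherwise it has a factor $\mathbb R_{>0}^k/S_k$. Thus $U'$ is null.

Now suppose that $\pi_0$ has no cut vertex. Uncontracting a spiral edge at a vertex $v$ means dividing the edges at $v$ into two parts, either of which represents $\gamma$. Two such parts differ by a coboundary supported on the edges at $v$. Since $v$ is not a cut vertex, the parts are equal or complementary. So the uncontraction is unique when it exists.

Let $J$ be the set of vertices where it exists. This set is nonempty because $\pi_0$ lies in $U$. Spiral edges are disjoint, so at most one lies over each vertex of $\pi_0$. The covers with the given $\pi_0$ therefore form the null space
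$$\big(\mathbb R_{>0}^{E(\pi_0)}\times\mathbb R_{\ge0}^{J}\big)\big/\operatorname{Aut}(\pi_0).$$
Filtering by the number of non-spiral edges shows that $U\setminus U'$ is null. ∎

*Proof of Theorem C.* By [EHRSY, Theorem A] only $p=2$ remains. Lemma 4.1 gives $H^*(\Delta^{scon}_{g,2},\Delta^{br}_{g,2};\mathbb Z)=0$, so $\Delta^{scon}_{g,2}$ is acyclic.

Its fundamental group is generated by loops in the $1$-skeleton [ACP22, Theorem 3.1]. Covers in $U$ have at least $g$ edges. So the only possible cell of the $1$-skeleton outside $\Delta^{br}_{g,2}$ is the genus $2$ rose with two loops of gain $1$. That cell is an interval folded in half and carries no loop. Hence $\Delta^{scon}_{g,2}$ is simply connected, and therefore contractible.

Finally, the inclusion $\Delta^{scon}_{g,p}\subseteq\Delta^{par}_{g,p}$ is a homotopy equivalence for every $p$, by the mapping cone argument of [EHRSY, Section 3.4]. ∎

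**Remark 4.3.** A *parallel bridge* is a bridge that is not equivariant. At the end of [EHRSY, Section 3] it is asked whether, for $p=2$, the locus generated by covers with a parallel bridge is contractible, alone or together with $\Delta^{br}_{g,2}$. The answer is no for all large $g$. The cycle $z(\Lambda_1)$ of Section 3.4 is supported on covers with a parallel bridge and is nonzero in $H_{3g-5}(\Delta_{g,2};\mathbb Q)$. So no subcomplex containing this locus is contractible.

## 5. The moduli space $\Delta_{g,p}$ is $2$-connected

In this section $g\ge3$ and homology is integral. Let $F_n$ be the union of $F_0=\Delta^{br}_{g,p}$ and all covers with at most $n$ edges.

For a cover $\pi$, let $\sigma_\pi$ be its simplex and let $A_\pi$ be the group of edge permutations induced by its automorphisms. Then $H_k(F_n,F_{n-1})$ is the direct sum of the groups
$$H_k(\pi):=\widetilde H_{k-1}(\partial\sigma_\pi/A_\pi)$$
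over the covers outside $F_0$ with $n$ edges. These groups vanish if $A_\pi$ contains a transposition [ACP22, Proposition 5.1].

We use Armstrong's theorem [Arm65]: if a group acts simplicially on a simply connected complex, then the fundamental group of the quotient is the group modulo the subgroup generated by elements with a fixed point.

**Lemma 5.1.** *If $\pi$ lies outside $F_0$ and has $n\ge4$ edges, then $H_2(\pi)=0$.*

*Proof.* A permutation has a fixed point on $\partial\sigma_\pi\cong S^{n-2}$ unless it is an $n$-cycle. Let $A_0\le A_\pi$ be generated by the elements that are not $n$-cycles. By Armstrong's theorem, it suffices to show that an automorphism $\tau$ permuting the edges cyclically has its image in $A_0$.

If distinct primes $q,q'$ divide $n$, this follows from $\tau^q,\tau^{q'}\in A_0$. So let $n$ be a prime power, and put $e_i=\tau^ie_0$. It is enough to find $\rho\in A_\pi$ which is either a transposition or an involution with $\rho e_0=e_1$. In both cases neither $\rho$ nor $\rho\tau$ is an $n$-cycle.

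If $\Gamma$ has at least three vertices, then $\tau^n$ fixes them all, so the sizes of the vertex orbits divide $n$. With two orbits, connectedness forces the smaller one to be a point, and $\Gamma$ is a star, possibly with multiple edges. With one orbit, $\Gamma$ is a cycle, possibly with multiple edges. After replacing $\tau$ by a power prime to $n$, it rotates this cycle by one step. This leaves three cases.

*The graph is a rose, or a star with at least two leaves.* It is a wedge of branches permuted cyclically by $\tau$. Let $\rho$ be $\tau$ on the branch of $e_0$, $\tau^{-1}$ on the branch of $e_1$, and the identity elsewhere.

*The graph has two vertices.* All edges are parallel. If a vertex is dilated, then $e_0$ and $e_2$ have the same flow and can be transposed. Otherwise both vertices are free of weight zero. Represent $\gamma$ by values $x_i$ on the edges, all directed the same way. Invariance under $\tau$ gives $x_{i+1}=\pm x_i+d$, with a fixed sign and a fixed $d$. For the minus sign, $x_0=x_2$ and we get a transposition. For the plus sign, let $\rho$ exchange the vertices and send $e_i$ to $e_{1-i}$.

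*The graph is a cycle with $\ell\ge3$ vertices.* If $n>\ell$, then $e_0$ and $e_\ell$ are parallel and have the same flow. In the free case, $\gamma$ takes the same value on $e_0+\dots+e_{\ell-1}$ and on its image $e_1+\dots+e_\ell$. So $e_0$ and $e_\ell$ can always be transposed. If $n=\ell$, stability and Lemma 2.1 show that all vertices are dilated of weight $1$ and that the flow is zero. Take for $\rho$ a reflection of the cycle. ∎

**Lemma 5.2.** *The boundary map $H_3(F_4,F_3)\to H_2(F_3,F_2)$ is surjective.*

*Proof.* Consider a cover outside $F_0$ with three edges and $v_0$ vertices of weight zero. Lemma 2.1 gives $g=4-v_0$, so $v_0\le1$.

If $v_0=0$, there are no loops, flows or gains, and all vertices have the same type. Every connected loopless graph with three edges admits a transposition of edges, so these covers contribute nothing.

If $v_0=1$, nonzero flows and gains occur only on the loops at the vertex of weight zero. Write $\bullet$ for a dilated vertex of weight $1$. Write $[a,b,\dots]$ for a vertex of weight zero with loops labeled $a,b,\ldots\ne0$, all black or all white. Parallel edges, or two leaves at that vertex, give a transposition. The remaining covers are
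$$X_1(a)=[a]-\bullet-\bullet,\qquad X_2(a,b)=[a,b]-\bullet,\qquad X_3(a,b,c)=[a,b,c].$$
For each of them, $A_\pi$ is trivial or contains a transposition. So their oriented cells generate $H_2(F_3,F_2)$. In the following two covers all loops have one color.

The cover $[b]-[a]-\bullet$ has trivial group $A_\pi$. Its faces are $X_2(a,b)$, $X_1(b)$, the cover $\bullet-[a]-\bullet$, which has a transposition, and a cover in $F_0$. Hence $X_2(a,b)\pm X_1(b)$ is in the image. Since $X_2(b,b)$ has a transposition, $X_1(b)$ is in the image, and then so is $X_2(a,b)$.

If $X_3(a,b,c)$ has no transposition, then $[a,b]-[c]$ has trivial group $A_\pi$. Its faces are $X_3(a,b,c)$, $X_2(a,b)$ and two covers in $F_0$. So $X_3(a,b,c)$ is in the image as well. ∎

*Proof of Theorem D.* For dimension reasons $H_2(F_2,F_0)=0$, so $H_2(F_3,F_0)$ injects into $H_2(F_3,F_2)$. By Lemma 5.2, the map $H_3(F_4,F_3)\to H_2(F_3,F_0)$ is therefore surjective. Together with Lemma 5.1 this gives
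$$H_2(F_n,F_0)=0\qquad\text{for all }n\ge4.\tag{5}$$
Since $F_0$ is contractible, $H_2(\Delta_{g,p})=0$. The space is simply connected [EHRSY, Theorem B], so it is $2$-connected and $\pi_3\cong H_3$ by the Hurewicz theorem.

Now let $p$ be odd and $g=2^\ell+1$. By (5) for $n=3g-4$, the group $H_3(\Delta_{g,p})$ surjects onto $H_3(F_{3g-3},F_{3g-4})$.

Let $\pi$ be a cycle of length $2g-2$ together with its $g-1$ long diagonals, with flow $a\ne0$ around the cycle and zero on the diagonals. This cover is trivalent and bridgeless, so it lies outside $F_0$. As $a\neq-a$, the group $A_\pi$ is the rotation group $\mathbb Z/2^{\ell+1}$, which has two orbits on edges.

Hence $\partial\sigma_\pi$ is the unit sphere of $\mathbb R\oplus W$, where $A_\pi$ acts trivially on $\mathbb R$, the representation $W$ has no invariants, and $\dim W=3g-5\ge4$. A rotation fixes a nonzero vector of $W$ exactly if it has more than two orbits on edges, that is, exactly if it is not a generator. Armstrong's theorem gives $\pi_1(S(W)/A_\pi)=\mathbb Z/2$.

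Since $\partial\sigma_\pi/A_\pi$ is the suspension of $S(W)/A_\pi$, we get $H_3(\pi)=\mathbb Z/2$. There are $(p-1)/2$ isomorphism classes of such covers, one for each pair $\pm a$. ∎
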